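\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ol}{\overline}
\newcommand{\Ga}{\Gamma}
\newcommand{\mi}{\operatorname{mi}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Minimal flows with fewer than $2^{\cc}$ minimal ideals]
{The structure of metric minimal flows with fewer than $2^{\cc}$ minimal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
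E.~Glasner and Y.~Glasner proved that a metric minimal flow whose enveloping semigroup has fewer than $2^{\cc}$ minimal left ideals is PI, and that the converse is false. We prove that the same hypothesis forces a much more rigid structure. For an arbitrary acting group, such a flow is, up to a strongly proximal extension, a proximal extension of a point-distal extension of a strongly proximal flow. If there is an invariant measure, in particular for every cascade, the flow is, up to an almost one-to-one extension, a proximal extension of a point-distal flow. We then show that this conclusion has an exact converse. A flow with an invariant measure has this form if and only if all its minimal left ideals agree on a residual set. If it does not, then on every residual set $2^{\cc}$ of them are pairwise different.
\end{abstract}

\maketitle

\section*{Introduction}

Let a topological group $G$ act continuously on a compact metric space $X$. We call $(X,G)$ a \emph{flow}, and a \emph{cascade} if $G=\Z$. The pointwise closure of the maps $x\mapsto gx$ is the enveloping semigroup $E(X,G)$, and $\mi(X,G)$ stands for the number of its minimal left ideals. This number is at most $2^{\cc}$, where $\cc=2^{\aleph_0}$. It equals $1$ exactly when the proximal relation $P$ is an equivalence relation. General references are \cite{Au}, \cite{Gl-PF} and \cite{V-77}.

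What does a small value of $\mi(X,G)$ say about a minimal flow? Glasner \cite{Gl-75} showed that if it is finite then $X$ is PI, that is, some proximal extension of $X$ is a tower of proximal and isometric extensions. McMahon \cite{M-80} weakened the hypothesis to $\mi(X,G)<2^{\aleph_1}$, and E.~Glasner and Y.~Glasner \cite{GG} weakened it to $\mi(X,G)<2^{\cc}$. They also constructed a PI cascade with $2^{\cc}$ minimal left ideals. So the hypothesis has reached its limit, while the conclusion is still that of 1975 and has no converse. Here we strengthen the conclusion and obtain a converse.

A PI tower may contain infinitely many arbitrary proximal steps. Our first theorem says that, when there are few minimal ideals, all of these steps except the first and the last can be taken almost one-to-one.

\begin{thmA}
Let $G$ be any group and $(X,G)$ a metric minimal flow with $\mi(X,G)<2^{\cc}$. Then there is a diagram of metric minimal flows
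$$
X\overset{\eta}{\longleftarrow}\tilde X\overset{\psi}{\longrightarrow}Z\overset{\rho}{\longrightarrow}\Pi
$$
in which
\begin{enumerate}
\item $\Pi$ is a strongly proximal flow and $\eta$ is a strongly proximal extension;
\item $\rho$ is point-distal, and is a tower of isometric and almost one-to-one extensions;
\item $\psi$ is proximal.
\end{enumerate}
If $X$ carries an invariant probability measure (for instance if $G$ is amenable), or if $X$ is incontractible, then one can take $\Pi$ trivial and $\eta$ almost one-to-one.
\end{thmA}

As far as we know, this is new even for cascades on which proximality is an equivalence relation. None of the three layers $\Pi$, $\rho$, $\psi$ can be left out, and ``point-distal'' cannot be replaced by ``distal'' (Section \ref{examples}).

To state the converse we count ideals on subsets of $X$. All members of a minimal left ideal $I$ have the same fibers. Write $I[x]$ for the fiber through $x$, the \emph{$I$-cell} of $x$. The proximal cell $P[x]$ is the union of the cells $I[x]$ over all $I$. For $A\subset X$ let $\mi(A)$ be the number of different maps $A\ni x\mapsto I[x]$. An ideal is determined by its cells, so $\mi(X)=\mi(X,G)$.

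\begin{thmB}
Let $(X,G)$ be a metric minimal flow which has an invariant probability measure or is incontractible. The following are equivalent.
\begin{enumerate}
\item $\mi(X_0)<2^{\cc}$ for some residual set $X_0\subset X$.
\item $\mi(X_0)=1$ for some residual set $X_0\subset X$.
\item The proximal cell $P[x]$ is closed for a residual set of points $x$.
\item Some almost one-to-one extension of $X$ is a proximal extension of a point-distal flow.
\end{enumerate}
\end{thmB}

Both theorems are cases of a result about homomorphisms, Theorem \ref{main}.

The closest structure theorem is Glasner's theorem on tame flows \cite{Gl-18}. It assumes that the whole of $E(X,G)$ has cardinality at most $\cc$, and it yields a diagram of the same shape, without $\psi$ and with a single isometric step in $\rho$. Our hypothesis is far weaker: it holds for all distal flows and all their proximal extensions. Point-distal flows were described by Veech \cite{V-70} and Ellis \cite{E-73}, and characterized intrinsically by van der Woude \cite{W}. Flows with a closed proximal cell were studied by Auslander \cite{Au-01}.

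Section \ref{cells} collects the background and introduces the relative count of ideals. Section \ref{closed} shows that closed proximal cells come from a point-distal factor. The main new step is in Section \ref{group}: a group extension of an open proximal extension either comes from the base or produces $2^{\cc}$ minimal ideals. We prove this by placing a relatively invariant measure on a space of limits of cells. The use of such measures goes back to \cite{Gl-RIM} and \cite{M-78}, and positive measure is turned into independence, in a different setting, in \cite{FGJO}. In Section \ref{proofs} we climb the PI tower and prove the theorems. The weakly mixing part of the tower is handled by the argument of \cite{M-80} and \cite{GG}. Section \ref{examples} contains examples and an application to linear cocycles.

\section{The cells of a minimal left ideal}\label{cells}

All flows are metrizable, and homomorphisms are between minimal flows unless we say otherwise. We treat $G$ as a discrete group. Every flow we construct is obtained from the given ones by taking hyperspaces, spaces of measures, countable products, subflows and factors, so continuity of the action is inherited. For $\phi:X\to B$ we write $X_b=\phi^{-1}(b)$, we write $X\times_BX'$ for a fibered product, and $X^n_B$ for the $n$-th fibered power. The diagonal is $\Delta$, and $2^X$ is the space of nonempty closed subsets of $X$.

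The semigroup $\beta G$ acts on every flow, and its minimal left ideals map onto those of $E(X,G)$. An element of $\beta G$ is \emph{minimal} if it lies in a minimal left ideal. The minimal elements form a two-sided ideal, and they send every point of every flow to a minimal point. A minimal point is fixed by some idempotent of each minimal left ideal. A pair which is both minimal and proximal lies in $\Delta$.

An extension $\phi:X\to B$ is called
\begin{itemize}
\item \emph{strongly proximal} if each probability measure carried by a fiber has a point mass in its orbit closure;
\item \emph{almost one-to-one} if some fiber, and hence a residual set of fibers, is a singleton;
\item \emph{point-distal} if, for a residual set of $x$, no other point of the fiber of $x$ is proximal to $x$;
\item \emph{RIC} if it is open and the minimal points are dense in every $X^n_B$;
\item \emph{RIM} if there is a continuous equivariant map $b\mapsto\mu_b$, where $\mu_b$ is a probability measure on $X_b$;
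\item a \emph{$K$-extension} if the compact metrizable group $K$ acts freely on $X$ on the right, commuting with $G$, and $B=X/K$.
\end{itemize}
A flow is strongly proximal, point-distal or incontractible if its map to the trivial flow is, respectively, strongly proximal, point-distal or RIC.

Almost one-to-one extensions are strongly proximal, and strongly proximal ones are proximal. Each of these three classes is closed under composition. Countably many strongly proximal extensions of $B$ have a common extension which is strongly proximal over $B$: take a minimal subset of their fibered product, and contract the marginals of a measure one after another.

If $B'\to B$ is proximal, then $X\times_BB'$ has a unique minimal subset, denoted $X\vee B'$. The projection $X\vee B'\to X$ is proximal, and it is strongly proximal or almost one-to-one when $B'\to B$ is.

We use the following known results. The survey in \cite[Section 1]{Gl-18} is a convenient reference for (2)--(5).

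\begin{thm}\label{known}
\begin{enumerate}
\item Homomorphisms of minimal flows are semiopen. If $\pi:X\to Y$ is a semiopen continuous surjection of compact metric spaces and $X_0\subset X$ is residual, then $X_0\cap X_y$ is residual in $X_y$ for a residual set of $y$. Images and preimages of residual sets under $\pi$ are residual \cite{V-70}.
\item For every $\phi:X\to B$ there is an almost one-to-one extension $B^*\to B$ such that $X\vee B^*\to B^*$ is open. If $\phi$ is open, then $X\times_BB^*$ is minimal for every almost one-to-one extension $B^*\to B$ \cite{V-70}.
\item For every $\phi:X\to B$ there is a strongly proximal extension $B'\to B$ such that $X\vee B'\to B'$ is RIM \cite{Gl-RIM}.
\item If $X\to Y$ is isometric, there are a minimal $K$-extension $\hat X\to Y$ and a closed subgroup $H\subset K$ with $\bigcap_kkHk^{-1}=\{e\}$ such that $X\cong\hat X/H$ over $Y$.
\item If $Z\to B$ is point-distal, then some almost one-to-one extension of $Z$ is a tower of isometric and almost one-to-one extensions over $B$ \cite{V-70}, \cite{E-73}.
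\end{enumerate}
\end{thm}

In (4), if $\{k_n\}$ is dense in $K$, then the maps $\hat x\mapsto\hat xk_nH$ are homomorphisms $\hat X\to X$ over $Y$ which separate the points of $\hat X$.

The next theorem comes from \cite{EGS} and \cite{V-77}. For weak mixing of all orders see \cite[Theorem 1.2]{GG}, and for the relative form see \cite[Theorem 5.3]{AGHSY}.

\begin{thm}[Structure theorem]\label{PI}
For every $\phi:X\to B$ there are a proximal extension $X_\infty\to X$ and a factorization $X_\infty\to Y_\infty\to B$ of the map $X_\infty\to B$ with the following properties. The extension $X_\infty\to Y_\infty$ is RIC, and all its finite fibered powers are topologically transitive. The flow $Y_\infty$ is the top of a tower $\{Y_\nu\}$ of countable height, in which $Y_0=B$, each $Y_{\nu+1}\to Y_\nu$ is proximal or isometric, and limit stages are inverse limits.
\end{thm}

\begin{thm}[Kuratowski--Mycielski, {\cite[19.1]{K}}]\label{Myc}
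Let $Q$ be a nonempty compact metric space without isolated points and let $D_n\subset Q^n$ be residual, $n\ge1$. There is a Cantor set $\Xi\subset Q$ such that every $n$-tuple of distinct points of $\Xi$ lies in $D_n$.
\end{thm}

Let $L$ be a minimal left ideal of $\beta G$ and let $\phi:X\to B$ be a homomorphism. For $x\in X_b$ put
$$
L_\phi[x]=\{x'\in X_b: px'=px\},\qquad P_\phi[x]=P[x]\cap X_b=\bigcup_LL_\phi[x],
$$
where $p$ is any element of $L$. For $A\subset X$ let $\mi_\phi(A)$ be the number of different maps $A\ni x\mapsto L_\phi[x]$, as $L$ varies. These maps depend only on the image of $L$ in $E(X,G)$, so $\mi_\phi(A)\le\mi(X,G)\le2^{\cc}$.

\begin{defn}
The extension $\phi:X\to B$ is
\begin{enumerate}
\item \emph{rich} if for every residual $X_0\subset X$ there is $b\in B$ with $\mi_\phi(X_0\cap X_b)=2^{\cc}$;
\item \emph{GC} (generically closed) if $P_\phi[x]$ is closed for a residual set of $x$;
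\item \emph{stable} if it is open and $X\times_BB'$ is minimal for every strongly proximal extension $B'\to B$.
\end{enumerate}
\end{defn}

\begin{lem}\label{image}
Let $X\overset{\pi}{\to}Y\overset{\chi}{\to}B$ and $\phi=\chi\pi$. Then $\pi(L_\phi[x])=L_\chi[\pi x]$. If $\pi$ is proximal, then $L_\phi[x]=\pi^{-1}(L_\chi[\pi x])$. The same holds with $P$ in place of $L$.
\end{lem}

\begin{proof}
Clearly $\pi(L_\phi[x])\subset L_\chi[\pi x]$. Given $y\in L_\chi[\pi x]$, choose an idempotent $v\in L$ with $vy=y$. Then $\pi(vx)=vy=y$, and $vx\in L_\phi[x]$. If $\pi$ is proximal, $\pi x'\in L_\chi[\pi x]$ and $p\in L$, then $(px,px')$ is a minimal pair in a fiber of $\pi$, so $px=px'$. For the last assertion take the union over $L$.
\end{proof}

\begin{lem}\label{rich}
\begin{enumerate}
\item In the situation of Lemma \ref{image}, if $\chi$ is rich then so is $\phi$.
\item Let $\phi:X\to B$, $\phi':X'\to B'$, $\tau:B'\to B$ and $\pi_n:X'\to X$, $n\in\N$, be homomorphisms with $\phi\pi_n=\tau\phi'$. Suppose that two points in a fiber of $\phi'$ are proximal whenever no $\pi_n$ separates them. If $\phi'$ is rich then so is $\phi$.
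\end{enumerate}
\end{lem}

\begin{proof}
Let $X_0\subset X$ be residual.

(1) The set $\pi(X_0)$ is residual, and Lemma \ref{image} gives $\mi_\chi(\pi(X_0)\cap Y_b)\le\mi_\phi(X_0\cap X_b)$ for every $b$.

(2) For $x\in X'_{b'}$ we have
$$
L_{\phi'}[x]=X'_{b'}\cap\bigcap_n\pi_n^{-1}(L_\phi[\pi_nx]).
$$
Indeed, if $x'$ is in the right side and $p\in L$, then the minimal pair $(px,px')$ is proximal by hypothesis. The other inclusion is clear. So the residual set $X_0'=\bigcap_n\pi_n^{-1}(X_0)$ satisfies $\mi_{\phi'}(X_0'\cap X'_{b'})\le\mi_\phi(X_0\cap X_{\tau b'})$ for every $b'$.
\end{proof}

The following lemma is proved in the Appendix.

\begin{lem}\label{stable}
\begin{enumerate}
\item RIC extensions and open RIM extensions are stable.
\item For every $\phi:X\to B$ there is a strongly proximal extension $B'\to B$ such that $X\vee B'\to B'$ is stable.
\item Let $\phi^*:X^*\to B^*$ be an open lift of a stable extension $\phi:X\to B$ through almost one-to-one extensions $X^*\to X$ and $B^*\to B$. Then $\phi^*$ is stable.
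\end{enumerate}
\end{lem}

\section{Closed proximal cells come from a point-distal factor}\label{closed}

The hyperspace construction below is modelled on that of Veech \cite{V-70}.

\begin{prop}\label{GC}
For $\phi:X\to B$ the following are equivalent.
\begin{enumerate}
\item $\phi$ is GC.
\item For a residual set of $x$, the cell $L_\phi[x]$ is closed and does not depend on $L$.
\item There are an almost one-to-one extension $X^*\to X$ and a factorization $X^*\overset{\psi}{\to}Z\overset{\rho}{\to}B$ of the map $X^*\to B$, with $\psi$ proximal and $\rho$ point-distal.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (2) implies (1). Assume (3). If $P_\rho[z]=\{z\}$ and $\psi(x^*)=z$, then by Lemma \ref{image} we have $P_{\rho\psi}[x^*]=\psi^{-1}(z)$, and the image of this compact set in $X$ is the relative proximal cell of the image of $x^*$. By Theorem \ref{known}(1), this gives (1).

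Now assume (1). Then $F(x)=P_\phi[x]$ defines a map from a dense $G_\delta$ subset of $X$ to $2^X$. Since $P$ is a $G_\delta$ set, $\{x:F(x)\cap V\ne\emptyset\}$ is analytic for every open $V$. So $F$ is Baire measurable, and its restriction to some dense $G_\delta$ set $X_1$ is continuous \cite[21.6, 8.38]{K}.

Let $X^*\subset X\times2^X$ be the closure of the graph of $F$ over $X_1$. For $g\in G$ we have $P_\phi[gx]=gP_\phi[x]$, and the graph over $X_1\cap gX_1$ is dense both in $X^*$ and in $gX^*$. Hence $X^*$ is invariant. Its only point over $x\in X_1$ is $(x,F(x))$. Every minimal subset of $X^*$ projects onto $X$ and so contains all these points. Thus $X^*$ is minimal and $X^*\to X$ is almost one-to-one.

Let $\psi:X^*\to Z\subset2^X$ be the second projection. For $(x,A)\in X^*$ we have $x\in A\subset X_{\phi(x)}$, since this is a closed condition. So $\rho(A)=\phi(x)$ defines a homomorphism $Z\to B$.

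Consider the closed invariant set
$$
C=\{(x,y):y\in A\ \text{for some}\ (x,A)\in X^*\}.
$$
A minimal subset of $C$ contains a pair $(x,y)$ with $x\in X_1$. That pair is proximal, so the minimal subset is $\Delta$. Hence every minimal element of $\beta G$ maps $C$ into $\Delta$. In other words,
\begin{equation}\label{collapse}
A\subset L_\phi[x]\quad\text{for every $(x,A)\in X^*$ and every $L$}.
\end{equation}
For $x\in X_1$ this says that $L_\phi[x]=F(x)$ for all $L$, which is (2). It also shows that $\psi$ is proximal.

It remains to show that $\rho$ is point-distal. Let $Z_0$ be the set of those $A\in Z$ which have no proper subset belonging to $Z$. A chain in $Z$ has its intersection in $Z$, so $Z_0\ne\emptyset$ by Zorn's lemma. The set $Z_0$ is invariant. Its complement is the union of the closed sets
$$
\{A\in Z:\text{some $A'\in Z$ satisfies $A'\subset A$ and $d_H(A,A')\ge1/n$}\},
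$$
where $d_H$ is the Hausdorff metric. So $Z_0$ is a dense $G_\delta$ set, and a residual set of $A\in Z$ have the form $A=F(x)\in Z_0$ with $x\in X_1$.

Take such an $A$ and let $A'\in L_\rho[A]$ for some $L$. Lemma \ref{image}, applied to $\psi$, gives $(x',A')\in X^*$ with $x'\in L_\phi[x]$. By \eqref{collapse},
$$
A'\subset L_\phi[x']=L_\phi[x]=A.
$$
As $A\in Z_0$, we get $A'=A$. Thus $P_\rho[A]=\{A\}$.
\end{proof}

\begin{lem}\label{perm}
\begin{enumerate}
\item Let $X\overset{\pi}{\to}Y\to B$. If $X\to B$ is GC then so is $Y\to B$. The converse holds when $\pi$ is proximal.
\item Let $B'\to B$ be proximal. If $X\to B$ is GC then so is $X\vee B'\to B'$. The converse holds when $X\times_BB'$ is minimal.
\item The inverse limit of a sequence of GC extensions of $B$ is GC.
\end{enumerate}
\end{lem}

\begin{proof}
We use Theorem \ref{known}(1) throughout. Part (1) follows from Lemma \ref{image}. In (2), the fiber of $X\vee B'$ over $b'$ is $S\times\{b'\}$ for a closed subset $S$ of a fiber of $\phi:X\to B$. The relative proximal cell of $(x,b')$ is $(P_\phi[x]\cap S)\times\{b'\}$, and $S$ is the whole fiber when $X\times_BB'$ is minimal. In (3), the $L$-cell of a point is the inverse limit of the $L$-cells of its coordinates, so condition (2) of Proposition \ref{GC} passes to the limit.
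\end{proof}

\section{Group extensions of open proximal extensions}\label{group}

\begin{thm}\label{key}
Let
$$
X\overset{\kappa}{\to}Y\overset{\theta}{\to}Z\overset{\rho}{\to}B,
$$
where $\kappa$ is a $K$-extension, $\theta$ is open and proximal, $\rho$ is open, and $\phi=\rho\theta\kappa$ is stable. Put $W=X\times_ZX$. If $P\cap W$ is not closed, then $\phi$ is rich.
\end{thm}

\begin{proof}
The map $\psi=\theta\kappa$ is open. Hence so are the first projection $W\to X$ and the maps $W^n_B\to B$. Fix a bi-invariant metric on $K$, and let $|k|$ be the distance from $k$ to $e$. For $\xi=(x,y)\in W$ write $d(\xi)=d(x,y)$ and $\xi k=(x,yk)$. This action of $K$ on $W$ commutes with $\beta G$. Since $K$ acts freely and $\theta$ is proximal, for $p\in\beta G$ and $\xi\in W$ we have:
\begin{equation}\label{unique}
\begin{gathered}
\text{there is at most one $k\in K$ with $p(\xi k)\in\Delta$,}\\
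\text{and there is exactly one if $p$ is minimal.}
\end{gathered}
\end{equation}
Apply a minimal element to a non-proximal pair in $\ol{P\cap W}$. This gives $x_*\in X$ and $k_*\ne e$ with
\begin{equation}\label{star}
(x_*,x_*k_*)\in\ol{P\cap W}.
\end{equation}

\smallskip
\emph{Step 1. Limits of cells.}
For minimal $p$ and $b\in B$ let $\Ga_{p,b}$ be the closure of $\{\xi\in W_b:p\xi\in\Delta\}$. Let $\mathcal X\subset2^W$ be the closure of the family of all these sets. It is invariant, because $g\Ga_{p,b}=\Ga_{pg^{-1},gb}$. Each $\Ga\in\mathcal X$ lies in a single fiber $W_b$, so $\mathcal X$ is a flow over $B$, not necessarily minimal. For $\Ga\in\mathcal X_b$ and $\xi\in W_b$ put
$$
\Ga(\xi)=\{k\in K:\xi k\in\Ga\}.
$$
We claim that for all $\Ga\in\mathcal X_b$ and $(x,y)\in W_b$:
\begin{enumerate}
\item[(a)] $\Ga(x,y)\ne\emptyset$;
\item[(b)] if $h\in\Ga(x,x)$, then $\diam\Ga(x,y)\ge|h|$.
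\end{enumerate}

Write $\Ga=\lim\Ga_{p_m,b_m}$. By openness, $(x,y)$ is a limit of points $\xi_m\in W_{b_m}$. Choose $k_m$ with $p_m(\xi_mk_m)\in\Delta$. Any limit point of $(k_m)$ lies in $\Ga(x,y)$, which proves (a).

For (b), choose $(x_m,x_m')\in W_{b_m}$ tending to $(x,xh)$ with $p_mx_m=p_mx_m'$. Since $\psi$ is open, there are $y_m\to y$ with $\psi(y_m)=\psi(x_m)$. Choose $k_m$ with $p_mx_m=p_m(y_mk_m)$, and pass to a subsequence along which $k_m\to k$. Then $p_m$ sends both pairs
$$
(x_m,\,y_mk_m)\qquad\text{and}\qquad(x_m'h^{-1},\,y_mk_mh^{-1})
$$
into $\Delta$. Their limits are $(x,yk)$ and $(x,ykh^{-1})$. So $k$ and $kh^{-1}$ both belong to $\Ga(x,y)$.

\smallskip
\emph{Step 2. A measure on the limits.}
Apply Theorem \ref{known}(3) to a minimal subflow of $\mathcal X$. We obtain a strongly proximal extension $\tau:B'\to B$ and a continuous equivariant map $b'\mapsto\lambda_{b'}$, where $\lambda_{b'}$ is a probability measure on $\mathcal X_{\tau b'}$. For closed $S\subset K$ define a function on $W\times_BB'$ by
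$$
f_S(\xi,b')=\lambda_{b'}\{\Ga:\Ga(\xi)\cap S\ne\emptyset\}.
$$
This function is $G$-invariant. It is upper semicontinuous, being the mass that $\delta_\xi\times\lambda_{b'}$ gives to a fixed closed subset of $W\times\mathcal X$. Since $\phi$ is stable, the flow $\Delta\times_BB'\cong X\times_BB'$ is minimal. So $f_S$ is constant on it; call this constant $\alpha(S)$.

Let $S_r=\{k:|k|\ge r\}$. We claim that $\alpha(S_r)>0$ for some $r>0$. Suppose not, and let $(\xi,b')\in W\times_BB'$ with $\xi\in P$. The orbit closure of this point meets $\Delta\times_BB'$, so $f_{S_r}(\xi,b')\le\alpha(S_r)=0$ for every $r>0$. By (a), $\Ga(\xi)=\{e\}$ for $\lambda_{b'}$-almost every $\Ga$, and hence $f_{\{e\}}(\xi,b')=1$. The set where $f_{\{e\}}=1$ is closed, so its projection to $W$ contains $\ol{P\cap W}$. By \eqref{star} there is $b'$ with
$$
1=f_{\{e\}}((x_*,x_*k_*),b')=f_{\{k_*\}}((x_*,x_*),b')\le\alpha(S_{|k_*|}),
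$$
a contradiction.

Fix $r>0$ with $\alpha:=\alpha(S_r)>0$. By (b),
\begin{equation}\label{two}
\lambda_{b'}\{\Ga:\diam\Ga(\xi)\ge r\}\ge\alpha\qquad\text{for all }(\xi,b')\in W\times_BB'.
\end{equation}

\smallskip
\emph{Step 3. On generic tuples the limits are attained.}
Fix a countable base for $K$. For basic open sets $V_1,\dots,V_n$ and $j\ge1$, let $\Omega(V_1,\dots,V_n;j)$ be the set of $(\xi_1,\dots,\xi_n)\in W^n_B$ for which there are $g\in G$ and $h_i\in V_i$ with $d(g(\xi_ih_i))<1/j$ for all $i$. These sets are open, and there are countably many of them. Let $D_n\subset W^n_B$ be the residual set of points which lie on none of their boundaries. We claim:
\begin{enumerate}
\item[(c)] If $(\xi_1,\dots,\xi_n)\in D_n\cap W_b^n$, $\Ga\in\mathcal X_b$ and $k_i\in\Ga(\xi_i)$, then some $p\in\beta G$ satisfies $p(\xi_ik_i)\in\Delta$ for all $i$.
\end{enumerate}

Write $\Ga=\lim\Ga_{p_m,b_m}$ and $\xi_ik_i=\lim_m\zeta_{i,m}$, where $\zeta_{i,m}\in W_{b_m}$ and $p_m\zeta_{i,m}\in\Delta$. If $k_i\in V_i$ for all $i$, then $(\zeta_{i,m}k_i^{-1})_{i\le n}$ lies in $\Omega(V_1,\dots,V_n;j)$ for all $m$ and $j$. So $(\xi_i)_{i\le n}$ lies in the closure of this open set. It is not on the boundary, so it lies in the set itself. Letting $V_i$ shrink to $k_i$ and $j\to\infty$, we find $g_j\in G$ and $h_{i,j}\to k_i$ with $d((g_j\xi_i)h_{i,j})\to0$. The action of $K$ on $X$ is uniformly continuous, so $d((g_j\xi_i)k_i)\to0$. Any cluster point $p$ of $(g_j)$ satisfies (c).

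\smallskip
\emph{Step 4. Counting.}
Let $X_0\subset X$ be residual. By Theorem \ref{known}(1) we can fix $b\in B$ such that $D_n\cap W_b^n$ is residual in $W_b^n$ for every $n$, and $\{(x,y)\in W_b:x\in X_0\}$ is residual in $W_b$. Fix $b'$ over $b$.

The space $W_b$ has no isolated point. Indeed, if $\xi$ were isolated then $(\xi,\xi)\in D_2$. By \eqref{two}, some $\Ga(\xi)$ has two elements, and then (c) contradicts \eqref{unique}. So Theorem \ref{Myc} gives a Cantor set $\Xi\subset W_b$ of pairs with first coordinate in $X_0$, such that every $n$-tuple of distinct elements of $\Xi$ lies in $D_n$.

Let $\nu$ be a nonatomic probability measure on $\Xi$. The set
$$
\{(\xi,\Ga)\in\Xi\times\mathcal X_b:\diam\Ga(\xi)\ge r\}
$$
is closed, and by \eqref{two} its $\nu\times\lambda_{b'}$-measure is at least $\alpha$. By Fubini's theorem there is one $\Ga\in\mathcal X_b$ for which the closed set $\Xi'=\{\xi\in\Xi:\diam\Ga(\xi)\ge r\}$ has positive $\nu$-measure. Thus $\Xi'$ has cardinality $\cc$, and there are $2^{\cc}$ functions $s:\Xi'\to K$ with $s(\xi)\in\Ga(\xi)$ for all $\xi$.

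Fix such an $s$. The sets $\{p\in\beta G:p(\xi\,s(\xi))\in\Delta\}$, $\xi\in\Xi'$, are closed left ideals, and by (c) they have the finite intersection property. So their intersection contains a minimal left ideal $L^s$. By \eqref{unique},
$$
L^s_\phi[x]\cap yK=\{y\,s(\xi)\}\qquad\text{for every }\xi=(x,y)\in\Xi'.
$$
Hence the map $x\mapsto L^s_\phi[x]$ on $X_0\cap X_b$ determines $s$, and $\mi_\phi(X_0\cap X_b)=2^{\cc}$.
\end{proof}

\begin{prop}\label{step}
Let $X\to Y$ be a $K$-extension and let $Y\to B$ be GC. If the composition $\phi:X\to B$ is stable and not rich, then $\phi$ is GC.
\end{prop}

\begin{proof}
Proposition \ref{GC} gives an almost one-to-one extension $Y_1\to Y$ and maps $Y_1\to Z_1\to B$, the first proximal and the second point-distal. We use Theorem \ref{known}(2) twice. First lift $Y_1\to Z_1$ to an open map $Y_2\to Z_2$, which is again proximal. Then lift $Z_2\to B$ to an open map $\rho:Z^*\to B^*$. Put
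$$
Y^*=Y_2\times_{Z_2}Z^*,\qquad X^*=X\times_YY^*.
$$
By Theorem \ref{known}(2) these flows are minimal. The maps $X^*\to X$, $Z^*\to Z_1$ and $B^*\to B$ are almost one-to-one. In the chain
$$
X^*\to Y^*\to Z^*\overset{\rho}{\to}B^*
$$
the first map is a $K$-extension, the second is open and proximal, and $\rho$ is open. Also $\rho$ is point-distal: if a point of $Z_1$ is distal in its fiber over $B$ and has a single preimage $z\in Z^*$, then $P_\rho[z]=\{z\}$.

The composition $\phi^*:X^*\to B^*$ is stable by Lemma \ref{stable}(3), and it is not rich by Lemma \ref{rich}(2). So, by Theorem \ref{key}, the set $P\cap(X^*\times_{Z^*}X^*)$ is closed. If $x\in X^*$ lies over a point $z$ with $P_\rho[z]=\{z\}$, then $P_{\phi^*}[x]$ is the section of this closed set at $x$. Hence $\phi^*$ is GC. The minimal flow $X\times_BB^*$ is a factor of $X^*$ over $B^*$, so Lemma \ref{perm}(1) and (2) show that $\phi$ is GC.
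\end{proof}

\section{Flows with fewer than $2^{\cc}$ minimal left ideals}\label{proofs}

The next lemma is the argument of \cite{M-80} and \cite[Section 1]{GG}, carried out inside a given residual set.

\begin{lem}\label{wm}
Let $\phi:X\to B$ be RIC and not an isomorphism. If every $X^n_B$ is topologically transitive, then $\phi$ is rich.
\end{lem}

\begin{proof}
Minimal points are dense in $X^2_B$, so there is a minimal pair $(y,y')\in X^2_B$ with $y\ne y'$. Let $X_0$ be residual. The maps $X^n_B\to B$ are open, so we can choose $b$ such that $X_0\cap X_b$ is residual in $X_b$ and, for each $n$, the transitive points of $X^n_B$ are residual in $X_b^n$. A point $(x,x)$ is never transitive in $X^2_B$, so $X_b$ has no isolated points. By Theorem \ref{Myc} there is a Cantor set $\Xi\subset X_0\cap X_b$ all of whose tuples of distinct points are transitive.

Fix $x_0\in\Xi$ and let $x_0\in A\subset\Xi$. By compactness, some $q\in\beta G$ maps $A$ to $y$ and $\Xi\setminus A$ to $y'$. If $p$ is minimal, then $py\ne py'$ and $pq$ lies in a minimal left ideal $L$. For this ideal $L_\phi[x_0]\cap\Xi=A$. There are $2^{\cc}$ choices of $A$.
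\end{proof}

\begin{thm}\label{main}
Let $\phi:X\to B$ be a homomorphism of metric minimal flows which is not rich. Then there is a strongly proximal extension $B'\to B$ such that $X\vee B'\to B'$ is GC. If $\phi$ is stable, then $\phi$ itself is GC.
\end{thm}

\begin{proof}
Call an extension $Y$ of $B$ \emph{good} if $Y\vee B'\to B'$ is GC for some strongly proximal $B'\to B$. By Lemma \ref{perm}(2), $B'$ may then be replaced by any strongly proximal extension of it. By Lemma \ref{perm}(1), goodness passes to factors over $B$ and to proximal extensions. It also passes to the inverse limit of a sequence $Y_n$: choose one $B'$ which serves all the $Y_n$, and apply Lemma \ref{perm}(3) to the flows $Y_n\vee B'$.

Take the diagram of Theorem \ref{PI}. By Lemma \ref{rich}(2), applied to the proximal map $X_\infty\to X$, neither $X_\infty\to Y_\infty$ nor $X_\infty\to B$ is rich. So $X_\infty=Y_\infty$ by Lemma \ref{wm}, and no $Y_\nu\to B$ is rich by Lemma \ref{rich}(1).

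We show by induction that every $Y_\nu$ is good. This is trivial for $Y_0=B$, and we have just dealt with proximal steps and countable limits. Suppose that $Y_\nu$ is good and $Y_{\nu+1}\to Y_\nu$ is isometric. Let $\hat Y\to Y_\nu$ be the $K$-extension given by Theorem \ref{known}(4), with its separating sequence of homomorphisms $\pi_n:\hat Y\to Y_{\nu+1}$. Choose a strongly proximal $B'\to B$ such that $Y_\nu\vee B'\to B'$ is GC. After enlarging $B'$ we may assume, by Lemma \ref{stable}(2), that $\hat Y\vee B'\to B'$ is stable. This extension is not rich, by Lemma \ref{rich}(2) applied to the maps $(\hat y,b')\mapsto\pi_n(\hat y)$.

The group $K$ acts by automorphisms on $\hat Y\times_BB'$, so it preserves the unique minimal subset. Hence $\hat Y\vee B'\to Y_\nu\vee B'$ is a $K$-extension. By Proposition \ref{step}, $\hat Y\vee B'\to B'$ is GC. Thus $\hat Y$ is good, and so is its factor $Y_{\nu+1}$.

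Consequently $X_\infty=Y_\infty$ is good, and so is its factor $X$. If $\phi$ is stable, then $X\times_BB'$ is minimal, and $\phi$ is GC by Lemma \ref{perm}(2).
\end{proof}

\begin{proof}[Proof of Theorem A]
As $\mi(X,G)<2^{\cc}$, the map from $X$ to the trivial flow is not rich. Theorem \ref{main} gives a strongly proximal flow $\Pi$ such that $X\vee\Pi\to\Pi$ is GC. If $X$ has an invariant measure or is incontractible, then the map to the trivial flow is stable by Lemma \ref{stable}(1), and we take $\Pi$ trivial.

Proposition \ref{GC} gives an almost one-to-one extension $\tilde X\to X\vee\Pi$ and maps $\tilde X\to Z\to\Pi$, the first proximal and the second point-distal. Let $Z^*\to Z$ be the almost one-to-one extension given by Theorem \ref{known}(5). Replacing $Z$ by $Z^*$ and $\tilde X$ by $\tilde X\vee Z^*$ preserves these properties, and it makes $Z\to\Pi$ a tower as in (2). Finally, $\eta$ is the composition $\tilde X\to X\vee\Pi\to X$. It is strongly proximal, and it is almost one-to-one when $\Pi$ is trivial.
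\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\phi$ be the map from $X$ to the trivial flow, which is stable by Lemma \ref{stable}(1). Condition (1) says that $\phi$ is not rich, so it implies (3) by Theorem \ref{main}. By Proposition \ref{GC}, (3) is equivalent to (4) and implies (2). Clearly (2) implies (1).
\end{proof}

\begin{rmk}
Theorem A has a converse for every $G$. A diagram satisfying (1)--(3) of that theorem exists if and only if $X\vee\Pi\to\Pi$ fails to be rich for some strongly proximal flow $\Pi$. Given the diagram, $X\vee\Pi\to\Pi$ is GC by Proposition \ref{GC} and Lemma \ref{perm}(1), and a GC extension is not rich by Proposition \ref{GC}(2). In the other direction, apply Theorem \ref{main} over $\Pi$ and continue as in the proof of Theorem A.
\end{rmk}

\section{Examples and an application to cocycles}\label{examples}

We first check that the layers in Theorem A are needed.

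\begin{enumerate}
\item \emph{The flow $\Pi$.} Let $SL_2(\R)$ act on the circle $X$ of rays in $\R^2$. Every element of the enveloping semigroup weakly preserves the cyclic order, so there are at most $\cc$ elements. No cell $P[x]=X\setminus\{-x\}$ is closed. So $\Pi$ cannot be trivial, and the hypothesis on $X$ in Theorem B cannot be dropped.
\item \emph{The map $\psi$.} Glasner and Weiss \cite{GW} constructed minimal cascades on $\mathbb T\times\mathbb P^1$ which are proximal extensions of an irrational rotation of $\mathbb T$. Their proximal relation is an equivalence relation, so they have one minimal left ideal. They have no distal point.
\item \emph{The map $\rho$.} Every distal flow has one minimal left ideal, so the number of isometric steps is not bounded. Shapiro \cite{S} constructed a minimal cascade whose proximal relation is an equivalence relation but is not closed. For this cascade $Z$ cannot be distal. Otherwise the proximal relation of $\tilde X$ would be closed, and so would its image, the proximal relation of $X$.
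\end{enumerate}

Theorem \ref{key} also gives a simple way to recognize flows with $2^{\cc}$ minimal left ideals.

\begin{cor}\label{split}
Let $X$ be a metric minimal flow with an invariant probability measure. Let $X\to Y$ be a $K$-extension and let $Y\to Z$ be open and proximal. Then either $\mi(X,G)=2^{\cc}$, or $X\cong Y\times_ZZ'$ for a $K$-extension $Z'\to Z$. In particular $\mi(X,G)=2^{\cc}$ if $K$ is disconnected and some fiber of $X\to Z$ is connected.
\end{cor}

\begin{proof}
Suppose $\mi(X,G)<2^{\cc}$. By Theorem \ref{key}, with $B$ trivial, $R=P\cap(X\times_ZX)$ is closed. Its only minimal subset is $\Delta$. So for any minimal $p$ we have $R=\{\xi\in X\times_ZX:p\xi\in\Delta\}$. Thus $R$ is a closed equivalence relation, invariant under the diagonal actions of $G$ and $K$. By \eqref{unique}, each class meets each $K$-orbit in its fiber over $Z$ exactly once. Hence $Z'=X/R$ is a $K$-extension of $Z$, and $X\to Y\times_ZZ'$ is bijective. In this case every fiber of $X\to Z$ maps continuously onto $K$.
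\end{proof}

For example, take a continuous $SL_2(\R)$-valued cocycle over a minimal cascade $Z$. Suppose that the skew product on rays is minimal, and that the skew product on lines is a proximal extension of $Z$. Then the skew product on rays has $2^{\cc}$ minimal left ideals.

\begin{rmk}
Corollary \ref{split} applies to the cascades of \cite[Section 3]{GG}, whose fibers over the base rotation are products of circles, with $K$ a product of copies of $\Z_2$. They therefore have $2^{\cc}$ minimal left ideals, and the numbers $\cc$ and $2^n$ stated there are only lower bounds. The difference can be traced to \cite[Lemma 2.1]{GG}. The idempotents $u_y$ of that lemma have different fibers for different lines $y$, so they lie in different minimal left ideals. We have not used that lemma.
\end{rmk}

\section{Appendix: A proof of Lemma \ref{stable}}

We begin with an observation. Let $\phi:X\to B$ be open and let $\tau:B'\to B$ be a homomorphism of minimal flows. Then the projection $X\times_BB'\to B'$ is open, and the projection $X\times_BB'\to X$ is semiopen. To see the latter, let an open box $U\times V$ meet $X\times_BB'$. The set $\tau(V\cap\tau^{-1}\phi(U))$ has nonempty interior $O\subset\phi(U)$, and the projection of the box contains $U\cap\phi^{-1}(O)$. In particular, under either projection the preimage of a dense set is dense.

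\begin{proof}[Proof of Lemma \ref{stable}]
(1) Let $\tau:B'\to B$ be strongly proximal and put $N=X\vee B'$.

Suppose first that $\phi$ is RIC. The tuples $(x_1,\dots,x_n)\in X^n_B$ for which a single $b'$ satisfies $(x_i,b')\in N$ for all $i$ form a closed set. This set contains every minimal tuple. Indeed, let $v$ be a minimal idempotent fixing the tuple and choose $(x_i,b_i')\in N$. Then $(x_i,vb_i')\in N$, and the points $vb'_i$ coincide because $\tau$ is proximal. So the set is all of $X^n_B$. By compactness, $X_{\tau b'}\times\{b'\}\subset N$ for some $b'$, and hence for a dense set of $b'$. By the observation, $N=X\times_BB'$.

Suppose next that $\phi$ is RIM, with measures $\mu_b$. Lift one $\mu_b$ to a probability measure on $N$. Its marginal on $B'$ is carried by a fiber of $\tau$, so it can be contracted to a point mass. Hence $\mu_{\tau b'}\times\delta_{b'}$ is carried by $N$ for some $b'$. The set of such $b'$ is closed and invariant, so
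\begin{equation}\label{carried}
\supp\mu_{\tau b'}\times\{b'\}\subset N\qquad\text{for all }b'\in B'.
\end{equation}
The union of the sets $\supp\mu_b$ is invariant, hence dense in $X$. By \eqref{carried}, its preimage in $X\times_BB'$ lies in $N$. If $\phi$ is open, this preimage is dense, and $N=X\times_BB'$.

(2) Apply part (3) and then part (2) of Theorem \ref{known}. The resulting extension $X\vee B'\to B'$ is open. It is still RIM by \eqref{carried}, whose proof did not use openness. So it is stable by (1).

(3) Let $B'\to B^*$ be strongly proximal. Then $B'\to B$ is strongly proximal, so $X\times_BB'$ is minimal. A minimal subset of $X^*\times_{B^*}B'$ therefore maps onto $X\times_BB'$. Hence it contains every point $(x^*,b')$ of $X^*\times_{B^*}B'$ for which $x^*$ is alone in its fiber over $X$. By the observation, applied to $\phi^*$, these points are dense.
\end{proof}

\end{document}
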